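\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\DeclareMathOperator{\rank}{rank}

\title{Calculating the Delta Function of a Seifert Homology Sphere by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
N\'emethi's algorithm computes the Heegaard-Floer homology of a Seifert homology sphere from an
integer valued function $\Delta$, which Can and Karakurt described in terms of a numerical semigroup.
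We give a short proof of their theorem for any number of singular fibers. It rests on one
observation: $\Delta(n)-1$ is a coefficient in the Chinese remainder expansion of $n$.
The proof needs neither lattice point counting nor singularity theory. Their lattice point formulas,
and the finiteness of the set of Seifert homology spheres with a given Heegaard-Floer homology,
then follow in a few lines each.
\end{abstract}

{\em MSC-2020: 57R58, 57K31, 11D07, 20M14}

\section{Introduction}

The Heegaard-Floer homology of Ozsv\'ath and Szab\'o \cite{OS2,OS3} is defined by counting holomorphic
disks. For Seifert homology spheres, the results of \cite{OS1} and of N\'emethi \cite{N} reduce its
calculation to the study of a single sequence of integers. The main theorem of Can and Karakurt
\cite{CK} tells where this sequence rises and where it falls. The purpose of this article is to
derive that theorem directly from the equation defining the Seifert invariants.

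We first fix notation. Let $l\geq 3$, let $1<p_1<\dots<p_l$ be pairwise relatively prime integers,
and put $P=p_1\cdots p_l$ and $P_i=P/p_i$. The Seifert invariants of the homology sphere
$\varSigma(p_1,\dots,p_l)$ are determined by the integers $e_0,p_1',\dots,p_l'$ with
\begin{equation}\label{e:seifert}
e_0P+\sum_{i=1}^l p_i'P_i=-1,\qquad 0\leq p_i'<p_i.
\end{equation}
Note that $e_0<0$. For $n\in\Z$ set
\begin{equation}\label{e:delta}
\Delta(n)=1+|e_0|n-\sum_{i=1}^l\left\lceil\frac{np_i'}{p_i}\right\rceil .
\end{equation}
N\'emethi's sequence is $\tau(m)=\sum_{0\leq n<m}\Delta(n)$, where $m\in\N=\{0,1,2,\dots\}$. Finally, let
$$
N_0=(l-2)P-\sum_{i=1}^l P_i,\qquad G=\N P_1+\dots+\N P_l .
$$
The $P_i$ generate the semigroup $G$ minimally, because $p_i$ divides every generator except $P_i$.
For a Brieskorn sphere $\varSigma(p,q,r)$, the generators are $qr$, $pr$, $pq$, and $N_0=pqr-pq-qr-pr$.

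\begin{Theorem}[Can--Karakurt]\label{theo:main}
The following statements hold for every $l\geq 3$ and every $n\in\Z$.
\begin{enumerate}
\item $N_0$ is a positive integer, except for the tuple $(2,3,5)$, where $N_0=-1$.
\item If $n>N_0$, then $\Delta(n)\geq 0$.
\item $\Delta(n)=-\Delta(N_0-n)$.
\item If $0\leq n\leq N_0$, then $|\Delta(n)|\leq l-2$.
\item $\Delta(n)\geq 1$ if and only if $n\in G$.
\item If $n=\sum_i y_iP_i$ with $y_i\in\Z$, then $\Delta(n)=1+\sum_i\lfloor y_i/p_i\rfloor$.
\end{enumerate}
In particular, if $l=3$ and $0\leq n\leq N_0$, then $\Delta(n)\in\{-1,0,1\}$, with $\Delta(n)=1$ exactly
when $n\in G$. For $(2,3,5)$, the function $\Delta$ is non-negative on all of $\N$.
\end{Theorem}

This contains both Theorem 1.3 ($l=3$) and Theorem 4.1 ($l\geq 4$) of \cite{CK}. There, items 3 and 5
are stated for $0\leq n\leq N_0$, and item 6 for $y_i\geq 0$. Items 3 and 5 were proved for all
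integers by L\'aszl\'o and N\'emethi \cite{LN}; see also Theorem 3.1 of \cite{SYZ}.

Most of the effort in the earlier proofs goes into showing that $\Delta(n)\geq 1$ forces $n\in G$.
Can and Karakurt obtain this by comparing two counts. For $l=3$ they identify the negative values of
$\Delta$ with the lattice points of a tetrahedron. For $l\geq 4$ they evaluate two weighted sums over
nested simplices and check that the results agree. L\'aszl\'o and N\'emethi \cite[Section 4]{LN} avoid
counting by invoking the description in \cite{N2} of the divisors of analytic functions on a splice
quotient singularity. In both papers the symmetry and the bounds require separate calculations.

Our proof replaces all of this by one fact, Lemma \ref{l:normal}:
$$
\text{if}\quad n=kP+\sum_{i=1}^l x_iP_i\quad\text{with}\quad 0\leq x_i<p_i,\quad\text{then}\quad\Delta(n)=k+1 .
$$
When $\Delta(n)\geq 1$, this expression itself exhibits $n$ as an element of $G$. The symmetry is the
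substitution $x_i\mapsto p_i-1-x_i$.

The ingredients are not new. Expressions of this shape are a classical tool in the Frobenius problem
for $P_1,\dots,P_l$ (see \cite{T} for that problem). They are also the normal forms in the grading group
of a weighted projective line of Geigle and Lenzing \cite{GL}, where $N_0$ corresponds to the dualizing
element and its normal form is standard. The identity (\ref{e:key}) that proves the lemma is a
rearrangement of the quasi-polynomial formulas (3.3) and (4.2) of \cite{CK}. Our contribution is to read
that identity as the normal form of $n$ and to deduce the whole theorem from it. We have not found this
argument in the literature.

Can and Karakurt measure the complexity of $\varSigma(p_1,\dots,p_l)$ by the total descent of $\tau$,
$$
\kappa=\sum_{n\geq 0}\max\{0,-\Delta(n)\}.
$$
Their lattice point formulas for $\kappa$ are steps in their proof of Theorem \ref{theo:main}.
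Here they come afterwards, as consequences.

\begin{Theorem}[{\cite[Theorems 1.11 and 4.5]{CK}}]\label{theo:lattice}
For $\varSigma(p,q,r)$ we have
$$
\kappa=\#\big(G\cap[0,N_0]\big)=\#\{(x,y,z)\in\N^3:\ xqr+ypr+zpq\leq N_0\}.
$$
For any $l\geq 3$, summing over the integer vectors $x$ with $0\leq x_i<p_i$, we have
$$
\kappa=\sum_{x}\binom{\lfloor x_1/p_1+\dots+x_l/p_l\rfloor}{2}.
$$
\end{Theorem}

The principal application in \cite{CK} is a finiteness theorem (Theorem 1.8 there), which is deduced from
monotonicity properties of $\kappa$. Karakurt and Lidman \cite[Theorem 1.6]{KL} made it effective by means
of their rank inequalities: if $\HFred$ has rank $\rho\geq 1$, then $p_l<6\rho+7$. We recover both
statements without comparing different manifolds. The same argument gives the classification of
$L$-spaces among Seifert homology spheres, which is due to Rustamov \cite{R} and Eftekhary \cite{E}.

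\begin{Theorem}\label{theo:finite}
Let $\rho=\rank\HFred(-\varSigma(p_1,\dots,p_l))$. Then
$$
\kappa\ \geq\ \rho\ >\ \frac{N_0}{P_l}\ \geq\ \frac{p_l}{6}-1 .
$$
Hence only finitely many Seifert homology spheres share a given value of $\kappa$, or a given
Heegaard-Floer homology. Moreover, $\rho=0$ only for the tuple $(2,3,5)$.
\end{Theorem}

Section \ref{s:prelim} recalls the facts from Floer theory that are needed for Theorem \ref{theo:finite}.
Section \ref{s:delta} contains the entire proof of Theorem \ref{theo:main} and uses no outside results.
Theorems \ref{theo:lattice} and \ref{theo:finite} are proved in Sections \ref{s:lattice} and
\ref{s:appl}, respectively.

\section{Graded Roots and Reduced Floer Homology}\label{s:prelim}

Up to orientation, a Seifert homology sphere other than $S^3$ is one of the manifolds
$Y=\varSigma(p_1,\dots,p_l)$ with $l\geq 3$. We orient $Y$ as the boundary of a negative definite plumbing.
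The group $\HFred$ is the cokernel of a sufficiently high power of $U$ on the $\Z[U]$-module $HF^+$.
Its rank is finite and does not depend on the orientation \cite{OS2,OS3}.

The sequence $\tau$ tends to infinity. Its \emph{graded root} is the tree whose vertices at height $h$
are the maximal runs of consecutive integers in $\{m\in\N:\tau(m)\leq h\}$, each run being joined to the
run at height $h+1$ that contains it. The free abelian group on the vertices becomes a graded
$\Z[U]$-module if a vertex at height $h$ has degree $2h$ and $U$ sends it to the sum of its lower neighbors.

\begin{Theorem}[{\cite[Section 11.13 and Corollary 3.7]{N}}]\label{theo:nem}
Up to a degree shift, this module is isomorphic to $HF^+(-Y)$, and
$$
\rank\HFred(-Y)=\kappa+\min_{m\geq 0}\tau(m).
$$
\end{Theorem}

\section{Normal Forms and the Delta Function}\label{s:delta}

A \emph{normal form} of an integer $n$ is an expression
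\begin{equation}\label{e:normal}
n=kP+\sum_{i=1}^l x_iP_i,\qquad k,x_i\in\Z,\quad 0\leq x_i<p_i .
\end{equation}

\begin{Lemma}\label{l:normal}
Every integer $n$ has exactly one normal form, and in it $k=\Delta(n)-1$.
\end{Lemma}

\begin{proof}
Put $c_i=\lceil np_i'/p_i\rceil$. Multiply (\ref{e:seifert}) by $-n$, then add and subtract
$c_iP=c_ip_iP_i$ for each $i$:
\begin{equation}\label{e:key}
n=\Big(|e_0|n-\sum_{i=1}^l c_i\Big)P+\sum_{i=1}^l(c_ip_i-np_i')P_i .
\end{equation}
The coefficient of $P$ is $\Delta(n)-1$, and $0\leq c_ip_i-np_i'<p_i$ by the choice of $c_i$.
So (\ref{e:key}) is a normal form. Any normal form satisfies $n\equiv x_iP_i\pmod{p_i}$, and $P_i$ is
invertible modulo $p_i$. Thus $n$ determines each $x_i$, and hence also $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let (\ref{e:normal}) be the normal form of $n$, so that $\Delta(n)=k+1$.

\smallskip
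\emph{Item 6.} Dividing each $y_i$ by $p_i$ with remainder turns $\sum_i y_iP_i$ into a normal form
with $k=\sum_i\lfloor y_i/p_i\rfloor$.

\smallskip
\emph{Item 5.} If $n\in G$, then $\Delta(n)\geq 1$ by item 6. If $\Delta(n)\geq 1$, then $k\geq 0$, and
(\ref{e:normal}) shows that $n\in G$, since $P=p_1P_1\in G$.

\smallskip
\emph{Item 3.} Subtracting (\ref{e:normal}) from $N_0=-2P+\sum_i(p_i-1)P_i$ gives
$$
N_0-n=(-2-k)P+\sum_{i=1}^l(p_i-1-x_i)P_i .
$$
This is again a normal form, so $\Delta(N_0-n)=-1-k=-\Delta(n)$.

\smallskip
\emph{Item 2.} If $\Delta(n)<0$, then $N_0-n\in G$ by items 3 and 5, so $n\leq N_0$.

\smallskip
\emph{Item 4.} From $kP\leq n\leq N_0<(l-2)P$ we get $\Delta(n)=k+1\leq l-2$. The same bound applies to
$\Delta(N_0-n)=-\Delta(n)$.

\smallskip
\emph{Item 1.} The integer $N_0$ satisfies
$$
\frac{N_0}{P}=\Big(1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}\Big)+\sum_{i>3}\Big(1-\frac1{p_i}\Big).
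$$
If $p_2\geq 4$, the first bracket is at least $1-\frac12-\frac14-\frac15>0$. Otherwise $(p_1,p_2)=(2,3)$,
and it equals $\frac16-\frac1{p_3}$, which is positive for $p_3\geq 7$ and is $-\frac1{30}$ for $p_3=5$.
Every further bracket exceeds $\frac12$. Hence $N_0>0$ unless the whole tuple is $(2,3,5)$, and then $N_0=-1$.

\smallskip
The two closing assertions are items 4 and 5 with $l=3$, and item 2 with $N_0=-1$.
\end{proof}

\begin{Example}
For $\varSigma(3,4,5)$ we have $P=60$, $(P_1,P_2,P_3)=(20,15,12)$ and $N_0=13$. The normal forms
$$
12=0\cdot 60+0\cdot 20+0\cdot 15+1\cdot 12,\qquad 1=-2\cdot 60+2\cdot 20+3\cdot 15+3\cdot 12
$$
are exchanged by the symmetry, and they give $\Delta(12)=1$ and $\Delta(1)=-1$. Since
$G\cap[0,13]=\{0,12\}$, the only other non-zero values on $[0,13]$ are $\Delta(0)=1$ and $\Delta(13)=-1$.
The successive extreme values of $\tau$ are therefore $0,1,0,1,0$, and $\HFred$ has rank $2$.
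\end{Example}

\section{Counting Lattice Points}\label{s:lattice}

Both formulas for $\kappa$ come from listing integers by their normal forms.

\begin{proof}[Proof of Theorem \ref{theo:lattice}]
Items 2 and 3 of Theorem \ref{theo:main} give $\kappa=\sum_{0\leq n\leq N_0}\max\{0,\Delta(n)\}$. For $l=3$,
items 4 and 5 identify this sum with $\#(G\cap[0,N_0])$. The map $(x,y,z)\mapsto xqr+ypr+zpq$ sends the
stated set of lattice points onto $G\cap[0,N_0]$. As $N_0<pqr$, each of these points has $x<p$, $y<q$ and
$z<r$. Its image is thus written in normal form, and the map is injective by Lemma \ref{l:normal}.

For general $l$, fix $x$ and put $s=\lfloor\sum_i x_i/p_i\rfloor$. The integer $kP+\sum_i x_iP_i$ is
non-negative exactly when $k\geq -s$, and $\Delta$ takes the value $k+1$ on it. These integers contribute
$\sum_{-s\leq k\leq-2}(-k-1)=\binom{s}{2}$ to $\kappa$. By Lemma \ref{l:normal}, summing over $x$ accounts for
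every $n\geq 0$ exactly once.
\end{proof}

\begin{Remark}
In \cite{CK} the second formula is written as $\kappa=\sum_{j=1}^{l-2}\binom{l-j}{2}A_j$, where $A_j$ counts
the integer vectors $y$ with $0\leq y_i<p_i$ and $j-1<\sum_i(y_i+1)/p_i\leq j$. The substitution
$y_i=p_i-1-x_i$ matches these vectors with the $x$ for which $s=l-j$.
\end{Remark}

\section{Topological Applications}\label{s:appl}

To bound the rank from below, it is enough to look at the multiples of the smallest generator of $G$.

\begin{proof}[Proof of Theorem \ref{theo:finite}]
Let $\tau$ attain its minimum at $m$. By Theorem \ref{theo:nem},
\begin{equation}\label{e:rank}
\rho=\kappa+\tau(m)=\sum_{0\leq n<m}\max\{0,\Delta(n)\}+\sum_{n\geq m}\max\{0,-\Delta(n)\}.
\end{equation}
Since $\tau(m)\leq\tau(0)=0$, we have $\rho\leq\kappa$.

Write $N_0=JP_l+t$ with $0\leq t<P_l$. For $0\leq j\leq J$, items 5 and 3 of Theorem \ref{theo:main} give
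$$
\Delta(jP_l)\geq 1,\qquad \Delta(jP_l+t)=-\Delta\big((J-j)P_l\big)\leq -1 .
$$
If $jP_l<m$, then $jP_l$ contributes to the first sum in (\ref{e:rank}). Otherwise $jP_l+t\geq m$
contributes to the second. Different values of $j$ give different terms, so $\rho\geq J+1>N_0/P_l$.
(For $(2,3,5)$ we have $J=-1$, and this inequality is trivial.) Finally,
$$
\frac{N_0}{P_l}+1=p_l\Big(1-\frac1{p_1}-\frac1{p_2}+\sum_{2<i<l}\Big(1-\frac1{p_i}\Big)\Big)\geq\frac{p_l}{6}.
$$

It follows that $p_l\leq 6\rho+5\leq 6\kappa+5$. The module $HF^+$ determines $\rho$, so fixing either
$HF^+$ or $\kappa$ confines the distinct integers $p_1,\dots,p_l$ to a finite set. If $\rho=0$, then $N_0<0$,
and the tuple is $(2,3,5)$ by item 1 of Theorem \ref{theo:main}.
\end{proof}

\begin{Remark}
The bound $p_l\leq 6\rho+5$ is attained for every $\rho$. Indeed, for $\varSigma(2,3,6a+5)$ with $a\geq 0$ we
have $N_0=6a-1$, and $G\cap[0,N_0]$ consists of $a$ multiples of $6$. Thus $a=\kappa\geq\rho>a-\frac16$.
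\end{Remark}

\end{document}
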